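# Integrable orbit equivalence for the affine group

Claude

*Autonomous unpublished manuscript*

**Abstract.** A measure-preserving action of the affine group of the line consists of a "geodesic" flow and a "horocycle" flow. We show that $\mathrm L^1$ orbit equivalent free actions have conjugate geodesic flows, by a conjugacy that respects horocycles.

Our main result is an isomorphism theorem for this structure. The geodesic flows of any two finite-area hyperbolic surfaces are conjugate by a map that carries horocycles onto horocycles and is an $\mathrm L^p$ orbit equivalence for every finite $p$. The same holds for all smooth mixing Anosov flows of entropy one in dimension three with orientable unstable foliation. This strengthens the theorem of Ornstein and Weiss, and contrasts with Ratner's rigidity theorem.

We also prove an analogue of Sinai's theorem: up to $\mathrm L^p$ orbit equivalence, every free action of the affine group has these examples as factors.

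## 1. Introduction

By theorems of H. Dye [Dye59] and of A. Connes, J. Feldman and B. Weiss [CFW81], the partition into orbits retains very little of a measure-preserving action of an amenable group. The picture changes once orbit cocycles are required to be integrable. R. M. Belinskaja [Bel68] showed that $\mathrm L^1$ orbit equivalent ergodic transformations are flip conjugate. F. Le Maître and K. Slutsky [LMS] defined $\mathrm L^1$ orbit equivalence for compactly generated locally compact groups and asked how much of an action it remembers. For ergodic flows, Slutsky [Slu26] recently proved that it remembers everything except the unit of time and its direction.

We take up the simplest nonabelian connected Lie group, the affine group $G$ of the line. It is generated by one-parameter subgroups $(g_t)$ and $(h_s)$ subject to
$$g_th_sg_{-t}=h_{e^ts}.$$
Its best known actions are given by the geodesic and horocycle flows of a hyperbolic surface. These two flows behave in opposite ways. Geodesic flows are Bernoulli, by D. Ornstein and B. Weiss [OW73] and M. Ratner [Rat74], so they are all isomorphic [Orn73]. The horocycle flow determines the surface, by another theorem of Ratner [Rat82]. In the topological category, the partition into horocycles is already rigid: S. Burniol Clotet [Bur25] showed that a transitive Anosov flow in dimension three is determined, up to conjugacy and rescaling of time, by its unstable foliation.

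Between the two flows lies a third object, the geodesic flow together with its partition into horocycles. We show that $\mathrm L^1$ orbit equivalence remembers this object, and that it obeys an Ornstein theory.

### 1.1. Main results

By an **action** we mean an essentially free measure-preserving Borel action of $G$ on a standard probability space. For any action we call $(g_t)$ the geodesic flow, and the orbits of $(h_s)$ horocycles.

A measure-preserving map $\varphi:X\to Y$ between two actions is **horocyclic** if, for all $s$ and $t$, almost every $x$ satisfies
$$\varphi(g_tx)=g_t\varphi(x)\qquad\text{and}\qquad\varphi(h_sx)=h_{f(s,x)}\varphi(x)$$
for some real number $f(s,x)$. It is **tempered** if moreover $\log(2+|f(s,\cdot)|)\in\mathrm L^p(X)$ for all $s$ and all $p<\infty$. For isomorphisms, both terms are required of $\varphi$ and of $\varphi^{-1}$. A tempered isomorphism is an $\mathrm L^p$ orbit equivalence for every finite $p$.

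The first result is the form that Belinskaja's theorem takes for $G$.

**Theorem 1.1.** *If two actions of $G$ are $\mathrm L^1$ orbit equivalent, then there is a horocyclic isomorphism between them. In particular, their geodesic flows are conjugate.*

We call the following actions **classical**.

* **(a)** The action on $\mathrm{PSL}_2(\mathbb R)/\Gamma$, where $\Gamma$ is any lattice, $g_t=\operatorname{diag}(e^{t/2},e^{-t/2})$, and $h_s$ is upper unipotent.
* **(b)** The action attached to a topologically mixing $C^\infty$ Anosov flow $(g_t)$ on a closed $3$-manifold, of topological entropy $1$, with orientable strong unstable foliation. The measure is the measure of maximal entropy, and $h_s$ moves points along strong unstable leaves at unit speed for the Margulis measures [Mar70, Mar75].

After a rescaling of time, class (b) contains the geodesic flow of every closed orientable surface of negative curvature. Our main theorem is the following.

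**Theorem 1.2.** *Between any two classical actions there is a tempered isomorphism. Thus their geodesic flows are conjugate by a map that carries horocycles onto horocycles, and the actions are $\mathrm L^p$ orbit equivalent for all $p<\infty$.*

For instance, one cannot tell the modular surface from a closed surface of genus two and variable curvature by observing the geodesic flow and its horocycle foliation. The logarithm in the definition of a tempered map cannot be removed (Corollary 6.2).

The class of the classical actions also lies below every other one.

**Theorem 1.3.** *Let $X$ be any action and let $Y$ be a classical action. There is a tempered isomorphism from $X$ to an action which has $Y$ as a factor.*

The closest earlier work is the theorem of C. Hoffman and D. Rudolph [HR02], which characterizes the uniformly $p$-to-one endomorphisms that are isomorphic to a one-sided Bernoulli shift; see [HH02] for its application to rational maps. From it we take the idea of matching two futures by a map that respects their branching. From R. Burton and A. Rothstein [BR77] we take the strategy of improving a joining until it becomes a graph.

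In [HR02] all futures branch along the same tree. Flows have no common tree, and stable holonomy does not preserve length along horocycles. We replace tree automorphisms by interval exchanges, controlled by a scale-invariant energy (Section 3). A rate of mixing makes the distortion of holonomy negligible for this energy (Section 4). Section 5 contains the copying construction, and Section 6 passes to the limit. Section 2, on Theorem 1.1, is independent of the rest.

### 1.2. Preliminaries

Null sets are neglected. By [Var63], any action can be modelled by a continuous action on a compact metric space.

In the coordinates $g_th_s$, the left Haar measure of $G$ is $ds\,dt$. Let $\chi(g_th_s)=t$. Right multiplication by $\gamma$ multiplies this measure by $e^{-\chi(\gamma)}$. Up to additive and multiplicative constants, the word length of $h_sg_t$ is $|t|+\log(1+|s|)$.

Two actions are **$\mathrm L^p$ orbit equivalent** if their spaces can be identified so that every element of either action has the form $x\mapsto\gamma(x)x$ in terms of the other action, with the word length of $\gamma(\cdot)$ in $\mathrm L^p$. For $p=1$ this is [LMS, Def. 4.19].

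If two actions of locally compact groups lie in each other's full groups, then they have the same orbits on a conull set [LMS, §4.4]. In particular, a horocyclic isomorphism maps horocycles onto horocycles off a null set.

We write $|A|$ for Lebesgue measure and $\log_+=\max(\log,0)$. For a large integer $n$ we always put
$$T=(\log n)^2,\qquad\delta_n=\exp\big(-(\log n)^{3/2}\big).$$
Every power of $T$ is $o(n)$. The sequence $\delta_n$ decays faster than every power of $n$, and more slowly than $e^{-cT}$ for every $c>0$.

## 2. Straightening geodesics

In this section we prove Theorem 1.1. The modular function forces the two actions to share their time scale, and integrability then lets us straighten the geodesics of one action into those of the other.

*Proof of Theorem 1.1.* Realize both actions on $(X,\mu)$, and write them as $\gamma x$ and $\gamma*x$.

*Step 1: heights.* Let $m_x$ and $m^*_x$ be the images of the left Haar measure under $\gamma\mapsto\gamma x$ and $\gamma\mapsto\gamma*x$. Then $m_{\gamma x}=e^{\chi(\gamma)}m_x$, and likewise for $m^*$.

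Every element of the full group of the first action preserves $m_x$ for almost every $x$ [LMS, §4.2]. By Fubini's theorem, for almost every $x$ the measure $m_x$ is carried by $G*x$ and is invariant under almost every element of the second action. It is then invariant under all of them, since $G$ has no proper conull subgroup. Uniqueness of Haar measure gives $m^*_x=e^{-b(x)}m_x$ for a measurable function $b$.

Put $\psi(x)=g_{b(x)}*x$. Comparing the scaling rules for $m$ and $m^*$, we find that for $x,x'$ in a conull set
$$x'=\gamma x\ \text{ and }\ \psi(x')=\gamma'*\psi(x)\quad\Longrightarrow\quad\chi(\gamma')=\chi(\gamma).\tag{2.1}$$

*Step 2: the map.* By (2.1), $\psi(g_tx)=(h_{\theta(t,x)}g_t)*\psi(x)$ for a function $\theta$ satisfying
$$\theta(t+r,x)=\theta(t,g_rx)+e^t\theta(r,x).$$
Write $g_1x=(h_{\sigma(x)}g_{r(x)})*x$. Then $r=1+b-b\circ g_1$ and $\theta(1,x)=e^{b(g_1x)}\sigma(x)$.

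Both $r$ and $\log_+|\sigma|$ are integrable. The ergodic theorem therefore gives $b(g_kx)=o(k)$ and $\log_+|\sigma(g_kx)|=o(k)$ almost surely. Hence
$$\xi(x)=\sum_{k\ge0}e^{-k-1}\theta(1,g_kx)$$
converges. It solves the equation
$$\xi(g_tx)+\theta(t,x)=e^t\xi(x)\tag{2.2}$$
for $t=1$. By Poincaré recurrence it is the only measurable solution for $t=1$, because the difference $\Delta$ of two solutions satisfies $\Delta\circ g_1=e\Delta$. For any $t$, the function $e^{-t}(\xi\circ g_t+\theta(t,\cdot))$ is also such a solution. So (2.2) holds for every $t$.

Set $\varphi(x)=h_{\xi(x)}*\psi(x)$. Then $\varphi(g_tx)=g_t*\varphi(x)$. By (2.1), two points of a conull set lie on the same horocycle of the first action if and only if their images lie on the same horocycle of the second.

*Step 3: $\varphi$ preserves $\mu$.* Take a compact model of the second action and a continuous function $F$ on it. Substituting $z=g_tx$ in $\varphi(x)=g_{-t}*\varphi(g_tx)$ gives
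$$\int F\circ\varphi\,d\mu=\int F\big((h_{e^{-t}\xi(z)}g_{b(z)-t})*z\big)\,d\mu(z).$$
Average over $t\in[0,R]$ and let $R\to\infty$. For each $z$, the averaged integrand differs by $o(1)$ from the average of $F(g_{-t}*z)$. Thus $\int F\circ\varphi\,d\mu=\int F\,d\mu$.

*Step 4: $\varphi$ is invertible.* Construct $\varphi'$ in the same way with the two actions exchanged. Then $\varphi'\varphi$ commutes with $(g_t)$ and has the form $x\mapsto h_{u(x)}g_{c(x)}x$. By freeness, $c$ is $(g_t)$-invariant and $u\circ g_t=e^tu$. Recurrence gives $u=0$. So $\varphi'\varphi$ is injective on a conull set, and hence so is $\varphi$. ∎

The diagonal action on $(\mathrm{PSL}_2(\mathbb R)/\Gamma)^k$ is ergodic, and its geodesic flow has entropy $k$. These actions therefore represent infinitely many $\mathrm L^1$ orbit equivalence classes. This answers, for the group $G$, the question that closes [LMS, §4.4].

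## 3. The energy of an interval exchange

We now introduce the quantity that will keep cocycles integrable throughout the construction. It adds up, over all scales, the amount by which a map distorts distances.

An **exchange** is a bijection $\Psi$ of $[0,1)$ together with a finite partition into half-open intervals, called **pieces**, on each of which $\Psi$ is a translation. For $p\ge1$ let
$$E_p^+(\Psi)=\iint\log_+^p\frac{|\Psi s-\Psi s'|}{|s-s'|}\,\frac{ds\,ds'}{|s-s'|},\qquad E_p(\Psi)=E^+_p(\Psi)+E^+_p(\Psi^{-1}).$$
With $a=|s-s'|$ and $b=|\Psi s-\Psi s'|$, a change of variables gives
$$E_p(\Psi)=\iint w(a,b)\,ds\,ds',\qquad w(a,b)=\frac{|\log(b/a)|^p}{\min(a,b)}.$$

**Definition 3.1.** An exchange $\beta$ is **$n$-gentle on $B$** if it has at most $e^n$ pieces, $B$ is a finite union of intervals with $|B|\ge1-\delta_n$, and
$$e^{-\delta_n}\le\frac{|\beta u-\beta u'|}{|u-u'|}\le e^{\delta_n}$$
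for all distinct $u,u'\in B$ with $\min(|u-u'|,|\beta u-\beta u'|)\le e^{-T}$.

The identity is $n$-gentle on $[0,1)$.

**Lemma 3.2.** *Let $\Psi$ have at most $e^n$ pieces and let $\beta$ be $n$-gentle. Then $E_p(\beta\Psi)\le C_pn^{p+1}$. Moreover, for every $\eta>0$ and all $n$ large enough in terms of $p$ and $\eta$,*
$$E_p(\beta\Psi)\le(1+\eta)E_p(\Psi)+\eta n.$$

*Proof.* The exchange $\beta\Psi$ has at most $2e^n$ pieces. Put $b'=|\beta\Psi s-\beta\Psi s'|$. We integrate $w(a,b')$ over several classes of pairs $(s,s')$.

Suppose first that $a\le b'$ and $a<e^{-2n}$. Then $w(a,b')\le a^{-1}\log^p(1/a)$, and $w(a,b')=0$ unless a breakpoint separates $s$ from $s'$. These pairs contribute at most
$$4e^n\int_0^{e^{-2n}}\log^p(1/a)\,da=o(1).$$
The pairs with $b'<a$ and $b'<e^{-2n}$ are treated in the same way, using the inverse map.

From now on $a,b'\ge e^{-2n}$. For such pairs,
$$w(a,b')\le(2n)^p\Big(\frac1a+\frac1{b'}\Big),\qquad\int\Big(\frac1a+\frac1{b'}\Big)ds'\le8n\quad\text{for each }s.$$
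This proves the first assertion. It also shows that the pairs with $\Psi s\notin B$ or $\Psi s'\notin B$ contribute $O(\delta_nn^{p+1})=o(1)$. We discard them, and three cases remain.

If $\min(b,b')\le e^{-T}$, then $|\log(b'/b)|\le\delta_n$. Hence
$$w(a,b')\le(1+\eta/2)e^{\delta_n}w(a,b)+C_{p,\eta}\,\delta_n^p\Big(\frac1a+\frac1{b'}\Big),$$
and the last term has integral $o(1)$.

If $b,b'>e^{-T}$ and $a\ge e^{-T^2}$, then $w(a,b')\le T^{2p}(1/a+1/b')$. These pairs contribute $O(T^{2p+2})=o(n)$.

If $b,b'>e^{-T}$ and $a<e^{-T^2}$, then $\log(b/a)\ge(1-1/T)\log(1/a)$. Hence $w(a,b')\le(1-1/T)^{-p}w(a,b)$. ∎

The next lemma says that energy is almost additive when exchanges are placed inside one another.

**Lemma 3.3.** *Let $\Psi$ be an exchange and let $J_1,\dots,J_k$ be disjoint intervals, each contained in a piece of $\Psi$. Let $\Theta$ agree with $\Psi$ off the $J_i$ and map $J_i$ onto $\Psi(J_i)$ by a rescaled copy of an exchange $\Theta_i$. For every $\eta>0$,*
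$$E_p(\Theta)\le(1+\eta)E_p(\Psi)+C_{p,\eta}+\sum_i|J_i|\,E_p(\Theta_i).$$

*Proof.* The inverse maps satisfy the same hypotheses, so it is enough to treat $E_p^+$. Pairs lying in one interval $J_i$ contribute $|J_i|E^+_p(\Theta_i)$.

Let $\ell(s)=|J_i|$ on $J_i$, and $\ell(s)=0$ off these intervals. Since $|\Theta s-\Psi s|\le\ell(s)$, every other pair satisfies
$$\log_+\frac{|\Theta s-\Theta s'|}a\le\log_+\frac ba+\log\Big(1+\frac{\ell(s)}a\Big)+\log\Big(1+\frac{\ell(s')}a\Big).$$
By scaling, every interval $J$ satisfies
$$\int_J\int_{\mathbb R\setminus J}\log^p\Big(1+\frac{|J|}a\Big)\frac{ds'\,ds}a=C_p|J|$$
with a finite constant $C_p$. Now use $\sum|J_i|\le1$ and the inequality $(x+y)^p\le(1+\eta)x^p+C_{p,\eta}y^p$. ∎

## 4. Matchable actions

This section isolates the one property of the classical actions that the construction uses. It plays the role of the tree very weak Bernoulli condition of [HR02].

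Let $(Y,\nu)$ be a continuous action on a complete separable metric space with metric $d\le1$, such that $\sup_yd(h_uy,y)\to0$ as $u\to0$. The **unit box** of $y$ is $\{g_th_sy:s,t\in[0,1]\}$.

**Definition 4.1.** An **$n$-matching** from $y^*$ to $y$ is an exchange $\beta$, $n$-gentle on a set $B$, such that
$$d(g_th_{\beta u}y,\ g_th_uy^*)\le\delta_n\qquad\text{for }u\in B,\ T\le t\le n-T.$$
The action is **matchable** if there are Borel sets $Y_n$, with $n\,\nu(Y\setminus Y_n)\to0$, such that for large $n$ an $n$-matching from $y^*$ to $y$ exists whenever the unit boxes of both points meet $Y_n$.

**Proposition 4.2.** *Every classical action is matchable.*

We use four standard properties of the classical actions. Here $d$ is a Riemannian distance truncated at $1$, and $C,D>0$ and $\alpha\in(0,1]$ are constants.

* **(P1)** $d(h_uy,y)\le C|u|^\alpha$.
* **(P2)** If $d(y,y')\le r\le1/C$, there is an increasing map $\zeta:[-1,1]\to\mathbb R$ with $|\zeta(0)|\le Cr^\alpha$, all of whose difference quotients are within $Cr^\alpha$ of $1$, such that $d(g_th_{\zeta(u)}y',g_th_uy)\le Cr^\alpha$ for all $u$ and all $t\ge0$.
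* **(P3)** There are Borel sets $Y(r)$, $0<r\le1$, with $\nu(Y\setminus Y(r))\le Cr$, such that $\nu(B(y,\rho))\ge\rho^D/C$ whenever $\rho\le r$ and the unit box of $y$ meets $Y(r)$.
* **(P4)** For every Hölder exponent there are $C',c>0$ such that bounded Hölder functions satisfy
$$\Big|\int F_1\cdot(F_2\circ g_t)\,d\nu-\int F_1\,d\nu\int F_2\,d\nu\Big|\le C'e^{-ct}\|F_1\|\,\|F_2\|\qquad(t\ge0),$$
where $\|\cdot\|$ is the Hölder norm.

In case (a), use a right-invariant metric, so that (P1) is clear. If $y'=\gamma y$ with $\gamma$ near the identity, define the Möbius function $\zeta$ by requiring $h_{\zeta(u)}\gamma h_{-u}$ to be lower triangular. This gives (P2). For (P3), let $Y(r)$ be the set where the injectivity radius is at least $r$. Property (P4) is proved in [Rat87].

In case (b), the Margulis measures are expanded by $g_t$ by the factor $e^t$. An unstable arc of Margulis length $e^{-t}$ therefore has Riemannian length between two exponentials in $-t$. This gives (P1). Together with its stable counterpart and the local product structure of $\nu$, it gives (P3) with $Y(r)=Y$.

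For (P2), let $\zeta$ be the weak stable holonomy. The invariant foliations are Hölder, so $h_{\zeta(u)}y'$ lies on the strong stable leaf of $g_{\Delta(u)}h_uy$, at distance $O(r^\alpha)$, with $\Delta(u)=O(r^\alpha)$. The holonomy multiplies the Margulis measure by $e^{\pm\Delta(u)}$; see [Mar70] or [KH95, §20.5].

Property (P4) in case (b) is the main theorem of M. Tsujii and Z. Zhang [TZ23], combined with the uniform boundedness principle. For geodesic flows it is due to D. Dolgopyat [Dol98].

In both cases the action is essentially free. Indeed, a point with nontrivial stabilizer lies on a closed horocycle or on the weak unstable leaf of a closed orbit, and such points form a null set.

*Proof of Proposition 4.2.* Put $Y_n=Y(n^{-2})$, $\tau=T/2$ and $R=e^\tau$. Suppose that the unit boxes of $y$ and $y^*$ meet $Y_n$. Let $W$ denote the Kantorovich distance between probability measures on $Y$. The constants $c,C>0$ may change from step to step, and do not depend on $n$, $y$ or $y^*$.

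*Step 1: the law $\sigma_y$ of $g_\tau h_sy$, for $s$ uniform in $[0,1]$, satisfies $W(\sigma_y,\nu)\le Ce^{-c\tau}$.*

This is Margulis's thickening argument. Let $r=e^{-\kappa\tau}$ with $\kappa>0$ small. Let $\phi$ be the multiple of $\max(r-d(y,\cdot),0)$ that has integral $1$. By (P3), its Lipschitz norm is $O(r^{-D-1})$.

Take a $1$-Lipschitz function $F$ with $|F|\le1$, and put $A(z)=\int_0^1F(g_\tau h_sz)\,ds$. By (P2), $A=A(y)+O(r^\alpha)$ on the support of $\phi$. By (P1) and (P2), the maps $h_s$ with $|s|\le1$ are uniformly Hölder. Hence (P4) gives
$$\int\phi A\,d\nu=\int_0^1\!\!\int(\phi\circ h_{-s})(F\circ g_\tau)\,d\nu\,ds=\int F\,d\nu+O(e^{-c\tau}r^{-D-1}).$$
The claim follows for small enough $\kappa$.

*Step 2: there are disjoint intervals $[u_i,u_i+1)\subseteq[0,R)$, $i=1,\dots,M$, such that the uniform measure on the points $z_i=h_{u_i}g_\tau y$ is within $Ce^{-c\tau}$ of $\nu$. The number $M$ depends only on $n$, and $M\ge R-C\sqrt R$.*

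Let $k=\lfloor\sqrt R\rfloor$ and $q=\lfloor R/(k+1)\rfloor$. Choose $\theta_0,\dots,\theta_{q-1}$ independently and uniformly in $[0,1)$. Take for the $u_i$ the $M=qk$ numbers
$$j(k+1)+\theta_j+l,\qquad0\le j<q,\quad0\le l<k.$$
Let $\hat\sigma$ be the uniform measure on the resulting points $z_i$. Its expectation $\bar\sigma$ is within $C/\sqrt R$ of $\sigma_y$ in total variation.

Let $\rho=e^{-\kappa\tau}$, with a new small $\kappa$. By (P3), a maximal $\rho$-separated subset of $Y(\rho)$ has $O(\rho^{-D})$ points. The union $U$ of the $2\rho$-balls around them contains the $\rho$-neighbourhood of $Y(\rho)$. By Step 1,
$$\bar\sigma(Y\setminus U)\le C\rho+Ce^{-c\tau}/\rho.$$
Partition $Y$ into $Y\setminus U$ and $O(\rho^{-D})$ cells of diameter at most $4\rho$.

For each cell $K$, the mass $\hat\sigma(K)$ is an average of $q$ independent variables with values in $[0,1]$. Its variance is therefore at most $\bar\sigma(K)/q$. By the Cauchy–Schwarz inequality,
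$$\mathbb E\,W(\hat\sigma,\bar\sigma)\le4\rho+\bar\sigma(Y\setminus U)+C\sqrt{\rho^{-D}/q}.$$
For small $\kappa$ this is $O(e^{-c\tau})$, so some choice of the $\theta_j$ works.

*Step 3: the exchange.* Apply Step 2 to $y^*$ as well, obtaining $u_i^*$ and $z_i^*$. An optimal transport between two uniform measures on $M$ points can be given by a permutation. After reindexing, the average of $d(z_i^*,z_i)$ is thus $O(e^{-c\tau})$.

By Markov's inequality there is $c'\in(0,1/2)$ with the following property, where $\delta=e^{-c'\tau}$. For all but a proportion $\delta$ of the indices $i$, property (P2) holds for the pair $(z_i^*,z_i)$, with a map $\zeta_i$ and with $\delta^3$ in place of $Cr^\alpha$. Call these indices good.

Cut $[\delta,1-\delta]$ into intervals of a common length $\ell\in[e^{\tau+T-n},2e^{\tau+T-n}]$. For each of them, with centre $v_0$, let $K$ be the concentric half-open interval of length $(1-\delta)\ell$. For each good $i$, translate $u_i^*+K$ so that $u_i^*+v_0$ goes to $u_i+\zeta_i(v_0)$.

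The image lies in the translate by $u_i$ of the $\zeta_i$-image of the uncut interval of length $\ell$. The images are therefore disjoint, and those with index $i$ lie in $u_i+[\delta/2,1-\delta/2]$.

Let $B$ be the union of the sets $u_i^*+K$. Map $[0,R)\setminus B$ onto the complement of the image of $B$ by translations, preserving the order. We obtain an exchange $\beta$ of $[0,R)$ with $O(R/\ell)=O(e^{n-T})$ pieces, and $|B|\ge(1-C\delta)R$. For $v\in K$ we have
$$|\beta(u_i^*+v)-u_i-\zeta_i(v)|\le\delta^3\ell.\tag{4.1}$$

Consider two points of $B$ whose distance, before or after applying $\beta$, is at most $Re^{-T}=e^{-\tau}<\delta$. They have the same index $i$. If they lie in the same interval $u_i^*+K$, their distance is preserved. Otherwise it is at least $\delta\ell$, and by (4.1) it changes by a factor $1+O(\delta^2)$.

Finally, let $u=u_i^*+v\in B$ and $\tau\le t\le n-T$. Then $e^{t-\tau}\delta^3\ell\le2\delta^3$. So (4.1), (P1) and (P2) give
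$$d\big(g_th_{\beta(u)/R}\,y,\ g_th_{u/R}\,y^*\big)\le\delta^3+C\delta^{3\alpha}.$$
All the errors are $O(e^{-cT})$, hence at most $\delta_n$ for large $n$. Rescaled to $[0,1)$, the map $\beta$ is the required $n$-matching. ∎

## 5. Schemes and copying

We work with joinings of two geodesic flows that are limits of finite pairings of horocycle segments. The goal of this section is to perturb such a joining, at almost no cost in energy, so that its first coordinate nearly determines the second.

Let $(X,\mu)$ and $(Y,\nu)$ be continuous actions on Polish spaces. The couplings of $\mu$ and $\nu$ form a compact metrizable space in the weak topology.

**Definition 5.1.** A **scheme of depth $n$** is a Borel map assigning to each $(x,y)\in X\times Y$ an exchange $\Psi_{x,y}$ with at most $e^n$ pieces. Its **joining** is the law of
$$\big(g_th_sx,\ g_th_{\Psi_{x,y}(s)}y\big),$$
where $x\sim\mu$, $y\sim\nu$, $s\in[0,1)$ and $t\in[0,n]$ are independent, the last two being uniform. Its **$p$-cost** is $n^{-1}\iint E_p(\Psi_{x,y})\,d\mu\,d\nu$.

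A **system** $S$ is a sequence of schemes whose depths tend to infinity, whose joinings converge, and for which the upper limit $c_p(S)$ of the $p$-costs is finite for every integer $p\ge1$. The limit is called the joining of $S$.

The joining of a scheme has marginals $\mu$ and $\nu$, because exchanges preserve Lebesgue measure. The definitions are symmetric in $X$ and $Y$, upon replacing $\Psi$ by $\Psi^{-1}$. The schemes $\Psi_{x,y}=\mathrm{id}$ form a system with joining $\mu\otimes\nu$ and with all costs zero.

Given a bounded compatible metric $d$ on $Y$ and a coupling $\lambda$, let
$$\operatorname{def}(\lambda)=\inf_F\int d(F(x),y)\,d\lambda(x,y),$$
the infimum being over Borel maps $F:X\to Y$. Each integral is continuous in $\lambda$, by Lusin's theorem and because the marginals are fixed. So $\operatorname{def}$ is upper semicontinuous. It vanishes exactly when $\lambda$ is carried by the graph of a map $X\to Y$.

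### 5.1. Towers

We need a Rokhlin lemma for $G$ in which the base of the tower looks like a typical sample of $X\times Y$. The random choice in its proof follows M. Abért and B. Weiss [AW13].

**Lemma 5.2.** *Let $L,\epsilon>0$, and let $\Phi_1,\dots,\Phi_k$ be bounded Borel functions on $X\times Y$. There are a Borel set $V\subseteq X$, a finite measure $m$ on $V$, and a Borel map $\sigma:V\to Y$ with the following properties.*

1. *The map $(v,s,t)\mapsto g_th_sv$ is injective on $V\times[0,1)\times[0,L)$. Its image $\mathcal U$ has measure greater than $1-\epsilon$, and it carries $m\otimes ds\otimes dt$ to $\mu|_{\mathcal U}$.*
2. *$\big|L\int\Phi_i(v,\sigma(v))\,dm-\iint\Phi_i\,d\mu\,d\nu\big|<\epsilon$ for each $i$.*

*Proof.* Let $Q=\{g_th_s:s\in[0,1),\ t\in[0,L)\}$. Since $G$ is amenable, the orbit relation on a cocompact cross-section is hyperfinite almost everywhere [CFW81]. Compose the Voronoi projection onto the cross-section with a selector for a large finite subrelation, as in [LMS, Lem. 5.1]. This gives a Borel map $\pi:X\to X$ with $\pi(z)\in Gz$.

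A bounded part of an orbit meets only finitely many Voronoi cells. We can therefore arrange that
$$X_0=\{z:\pi\text{ is constant on }QQ^{-1}z\}$$
has measure as close to $1$ as we wish.

Choose $\tau\in[0,L)$ and $u_j\in[0,1)$, $j\in\mathbb Z$, independently and uniformly. The sets
$$Q\,h_{i+u_j}g_{\tau+jL},\qquad i,j\in\mathbb Z,$$
tile $G$. Give the tiles independent labels of law $\nu$, and denote the labelled tiling by $\omega$. If $Q\gamma_0$ is the tile containing a fixed $\gamma\in G$, then $q=\gamma\gamma_0^{-1}$ is uniformly distributed in $Q$ and is independent of the label of that tile.

For $z\in X$, apply this to the element $\gamma$ defined by $z=\gamma\pi(z)$. Put $v(z)=q^{-1}z$, and let $y(z)$ be the label. When $z$ and $\omega$ are independent, the pair $(v(z),y(z))$ has law $\mu\otimes\nu$.

Now let $\omega$ depend on $\pi(z)$. Orbits are null, so $\pi_*\mu$ has no atoms. Cut $X$ into finitely many sets of small $\pi_*\mu$-measure, and choose $\omega$ independently on each of them. The random numbers $\int\Phi_i(v(z),y(z))\,d\mu(z)$ have means $\iint\Phi_i\,d\mu\,d\nu$ and arbitrarily small variances. Fix a choice for which they are all close to their means.

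Let $V$ consist of the points $v(z)$ for which $\pi$ is constant on $Qv(z)$. On such a box the functions $v(\cdot)$ and $y(\cdot)$ are constant, and we let $\sigma(v)$ be the value of $y(\cdot)$. The boxes are disjoint, and their union $\mathcal U$ contains $X_0$.

Let $m$ be the image of $L^{-1}\mu|_{\mathcal U}$ under $v(\cdot)$. Invariance of $\mu$ implies that its conditional measures on the boxes are left Haar measures, which gives (1). Since the $\Phi_i$ are bounded, (2) holds when $\mu(X_0)$ is close enough to $1$. Removing an $m$-null set makes $V$ and $\sigma$ Borel. ∎

### 5.2. The copying construction

**Proposition 5.3.** *Suppose that $Y$ is matchable. Let $S$ be a system with joining $\lambda$, let $O$ be a neighbourhood of $\lambda$, and let $P\in\mathbb N$ and $\epsilon>0$. There is a system $S'$ whose joining $\lambda'$ lies in $O$ and which satisfies*
$$\operatorname{def}(\lambda')<\epsilon,\qquad c_p(S')\le c_p(S)+\epsilon\quad\text{for }p\le P.$$

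*Proof.* We may assume that $O$ is defined by the integrals of finitely many functions $f_i(x)k_i(y)$, with $f_i$ and $k_i$ bounded and Lipschitz. Fix a small $\eta>0$. Take a scheme $\Psi$ in $S$ of large depth $n$, and put $L=n+T$. Below, $o(1)$ refers to $n\to\infty$.

*Step 1: the target.* Apply Lemma 5.2, with error $1/n$, to the following functions of $(x,y)$:

* the energies $E_p(\Psi_{x,y})$ for $p\le P$, which are bounded by Lemma 3.2;
* the indicator of $\{y\notin Y_n\}$;
* the averages $\frac1n\int_0^n\int_0^1f_i(g_th_sx)\,k_i(g_th_{\Psi_{x,y}(s)}y)\,ds\,dt$.

For $v\in V$ write $\Psi_v=\Psi_{v,\sigma(v)}$. Define $F:X\to Y$ on $\mathcal U$ by
$$F(g_th_sv)=g_th_{\Psi_v(s)}\sigma(v),$$
and let $F$ be constant elsewhere. Then
$$\int f_i(x)\,k_i(F(x))\,d\mu=\int f_ik_i\,d\lambda+o(1).$$
Any coupling $\lambda'$ with
$$\int d(F(x),y)\,d\lambda'=o(1)\tag{5.1}$$
therefore lies in $O$ and has $\operatorname{def}(\lambda')<\epsilon$, once $n$ is large. For every large $N$ we shall build a scheme $\Theta$ of depth $N$ in which the $Y$-coordinate follows $F$.

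*Step 2: slots.* Fix $(x,y)$. A **slot** is an interval $I=[s_0,s_0+e^{-t_0})\subseteq[0,1)$ such that $0\le t_0\le N-\sqrt N$ and the point $v=g_{t_0}h_{s_0}x$ belongs to $V$. We call $t_0$ its time and $I\times[t_0,t_0+L)$ its rectangle. On the rectangle we use the coordinates
$$s_1=e^{t_0}(s-s_0),\qquad t_1=t-t_0,$$
in which $g_th_sx=g_{t_1}h_{s_1}v$.

By Lemma 5.2(1), the rectangles are disjoint subsets of $[0,1)\times[0,N)$. So there are at most $Ne^{N-\sqrt N}$ slots, and the times of two overlapping slots differ by at least $L$.

Write $\mathbb E$ for the expectation over $(x,y)\sim\mu\otimes\nu$. Since $g_th_sx$ has law $\mu$, every $\Phi\ge0$ on $V$ satisfies
$$\mathbb E\sum_{\text{slots}}|I|\,\Phi(v)\le N\int\Phi\,dm.\tag{5.2}$$

Suppose that $L\le t\le N-\sqrt N$, that $s$ is farther than $e^{L-t}$ from $0$ and $1$, and that $g_th_sx\in\mathcal U$. Then $(s,t)$ lies in a rectangle. Hence, as $N\to\infty$, the expected proportion of $[0,1)\times[0,N)$ covered by rectangles tends to $\mu(\mathcal U)=1-o(1)$.

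*Step 3: the new scheme.* Start with $\Theta=\mathrm{id}$, which has one piece, and go through the slots in order of increasing time. Skip a slot if it is not contained in a piece of the current $\Theta$. Otherwise **use** it, as follows.

Put $s_0'=\Theta(s_0)$ and $z=g_{t_0}h_{s_0'}y$. Let $\beta$ be an $n$-matching from $\sigma(v)$ to $z$ if one exists, and let $\beta=\mathrm{id}$ otherwise. Redefine $\Theta$ on $I$ by
$$\Theta(s)=s_0'+e^{-t_0}\beta\Psi_v(s_1).$$
Cut the piece containing $I$ at the endpoints of $I$ and at the breakpoints of this formula. This creates at most $3e^n$ new breakpoints, all in the closure of $I$.

Any two used slots are nested or disjoint, and the set $\Theta(I)$ never changes after $I$ is used. The final exchange has at most $1+3e^nNe^{N-\sqrt N}\le e^N$ pieces. By the Jankov–von Neumann theorem the matchings can be chosen measurably. After a change on a null set, $\Theta$ is a scheme of depth $N$.

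*Step 4: few slots fail.* A skipped slot has a breakpoint in its interior. Consider a breakpoint created by a used slot $I$ of time $t_0$. The later slots that have it in their interior overlap $I$ and one another. Their times are thus at least $t_0+L$ and are $L$-separated, so their total length is at most $2e^{-L}|I|$. It follows that
$$\sum_{\text{skipped}}|I|\le6e^{-T}\sum_{\text{used}}|I|.$$
The rectangles of skipped slots therefore have total area at most $6e^{-T}N$.

In a used slot, a matching exists unless $\sigma(v)\notin Y_n$ or the unit box of $z$ misses $Y_n$. By (5.2) and Step 1, the rectangles with $\sigma(v)\notin Y_n$ have expected area $o(1)N$.

If the unit box of $z$ misses $Y_n$, then $g_th_{\Theta(s)}y\notin Y_n$ throughout $I\times[t_0,t_0+1)$, where $\Theta$ is the final exchange. For uniform $s$, the point $g_th_{\Theta(s)}y$ has law $\nu$. The full rectangles of these slots therefore have expected area at most $LN\nu(Y\setminus Y_n)=o(1)N$.

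*Step 5: following the target.* Consider a used slot in which a matching was found, and let $B$ be the set on which it is gentle. Take $(s,t)$ in the rectangle with $\Psi_v(s_1)\in B$ and $T\le t_1\le n-T$. Such points make up a proportion $1-o(1)$ of the rectangle. Immediately after the slot is used,
$$g_th_{\Theta(s)}y=g_{t_1}h_{\beta\Psi_v(s_1)}z.$$
This point is within $\delta_n$ of
$$g_{t_1}h_{\Psi_v(s_1)}\sigma(v)=F(g_th_sx).$$
All later steps together move $\Theta(s)$ by at most $e^{-t_0-L}$. They move the point $g_th_{\Theta(s)}y$ along its horocycle by at most $e^{t_1-L}\le e^{-2T}$, hence by $o(1)$ in the metric $d$.

Together with Steps 2 and 4, this shows that every limit point $\lambda'$ of the joinings of the schemes $\Theta$, as $N\to\infty$, satisfies (5.1).

*Step 6: the cost.* Apply Lemma 3.3 repeatedly along the tree of used slots. With $C=C_{p,\eta}$, we obtain
$$E_p(\Theta)\le C+\sum_{\text{used}}|I|\,\big((1+\eta)E_p(\beta\Psi_v)+C\big).\tag{5.3}$$
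By (5.2) and the first assertion of Lemma 3.2, the $p$-costs are bounded in $N$ for every $p$. A subsequence of these schemes is therefore a system $S'$.

For $p\le P$, combine (5.3) and (5.2) with the second assertion of Lemma 3.2. Since $m(V)\le1/L$, this gives
$$c_p(S')\le(1+\eta)^2\int E_p(\Psi_v)\,dm+\frac{(1+\eta)\eta n+C}L.$$
By Step 1, the integral is at most $c_p(S)+o(1)$. Choosing first $\eta$ small and then $n$ large gives $c_p(S')\le c_p(S)+\epsilon$. ∎

## 6. Conclusions

It remains to iterate Proposition 5.3 and to recover the horocycles in the limit. We begin with the second task, which is where the energy bound is used.

### 6.1. From graphs to tempered maps

**Lemma 6.1.** *Suppose that the joining $\lambda$ of a system $S$ is carried by the graph of $\varphi:X\to Y$. Then $\varphi$ is a tempered horocyclic map. Moreover, there is an action on $X$ with the same geodesic flow for which $\varphi$ is $G$-equivariant, and the identity of $X$ is a tempered isomorphism from the original action to the new one.*

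*Proof.* The joining $\lambda_n$ of a scheme of depth $n$ is moved by $g_t\times g_t$ by $O(|t|/n)$ in total variation. So $\lambda$ is invariant, and $\varphi$ intertwines the geodesic flows.

For a scheme $\Psi$ of depth $n$, let $\rho_n$ be the image of the measure $n^{-1}e^t\,d\mu\,d\nu\,dt\,ds\,ds'$ on $X\times Y\times[0,n]\times[0,1)^2$ under the map
$$(x,y,t,s,s')\longmapsto\big(g_th_sx,\ g_th_{\Psi s}y,\ e^t(s'-s),\ e^t(\Psi s'-\Psi s)\big).$$
Denote the coordinates of the target by $(x,y,u,v)$. The measure $\rho_n$ has three properties.

1. It is invariant under $\iota(x,y,u,v)=(h_ux,h_vy,-u,-v)$, which corresponds to exchanging $s$ and $s'$.
2. Its projection to $(x,y,u)$ is at most $\lambda_n\otimes du$, and the missing mass on $\{|u|\le R\}$ is $O(R^2/n)$. The same holds with $v$ in place of $u$, because $\Psi$ preserves Lebesgue measure.
3. For every $R>0$, the integral of $\log_+^p|v/u|$ over $\{|u|<R\}$ is at most $R$ times the $p$-cost. The same holds with $u$ and $v$ exchanged. Indeed, $\int e^t\,dt\le R/|s-s'|$ over the relevant range of $t$.

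By (2) and (3), the measures $\rho_n$ are tight on each of the sets $\{|u|\le R\}$ and $\{|v|\le R\}$. A subsequential limit $\rho$ is $\iota$-invariant, has projections $\lambda\otimes du$ and $\lambda\otimes dv$, and satisfies
$$\int_{|u|<R}\log^p_+|v/u|\,d\rho\le Rc_p(S),\qquad\int_{|v|<R}\log^p_+|u/v|\,d\rho\le Rc_p(S).\tag{6.1}$$

We have $y=\varphi(x)$ for $\rho$-almost every point, and by $\iota$-invariance also $h_vy=\varphi(h_ux)$. Since $Y$ is free, $v=f(u,x)$ is a function of $u$ and $x$. Thus
$$\varphi(h_ux)=h_{f(u,x)}\varphi(x)$$
for almost every $(u,x)$. By (6.1), $\log(2+|f(u,\cdot)|)$ lies in every $\mathrm L^p$ for almost every $u$. The identity
$$f(s,x)=f(u,x)+f(s-u,h_ux),\tag{6.2}$$
used with a generic $u$, extends both statements to every $s$. So $\varphi$ is a tempered horocyclic map.

The projection of $\rho$ to $(x,v)$ is $\mu\otimes dv$. Hence $f(\cdot,x)$ preserves Lebesgue measure for almost every $x$. We claim that it is essentially injective.

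Disintegrate Lebesgue measure over $f(\cdot,x)$. By Lebesgue's differentiation theorem, for almost every $u_0$ the conditional measure on the fibre of $u_0$ is the weak limit, as $r\to0$, of the normalized Lebesgue measure on
$$\{u:|f(u,x)-f(u_0,x)|<r\}.$$
Fix $\epsilon>0$. By (6.2) and the second inequality in (6.1), the expected mass that the latter measure gives to $\{|u-u_0|>\epsilon\}$ is at most $c_1(S)/\log(\epsilon/r)$. This tends to $0$ with $r$. By Fatou's lemma the conditional measures are Dirac masses, which proves the claim.

For almost every $(v,x)$ we can now define $h'_vx=h_ux$, where $f(u,x)=v$. In the coordinates $(x,v)$, the involution $\iota$ is $(x,v)\mapsto(h'_vx,-v)$. So $h_v'$ is a measure-preserving automorphism for almost every $v$.

Equation (6.2) gives $h'_{v+v'}=h'_vh'_{v'}$ for almost every $(v,v')$. The relation $f(e^tu,g_tx)=e^tf(u,x)$ gives $g_th'_vg_{-t}=h'_{e^tv}$. A measurable almost everywhere homomorphism into $\mathrm{Aut}(X,\mu)$ agrees almost everywhere with a continuous one. By G. Mackey's theorem [Mac62], $(g_t)$ and $(h_v')$ thus define a Borel action of $G$.

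The map $\varphi$ is equivariant for this action, which is therefore free. The two inequalities in (6.1), extended to all times as above, say that the identity is a tempered isomorphism. ∎

### 6.2. The factor and isomorphism theorems

*Proof of Theorem 1.3.* The action $Y$ is matchable by Proposition 4.2. Let $S_1$ be the system of identity schemes, and let $O_1$ be the space of all couplings.

Suppose that the joining of $S_k$ lies in the interior of a compact set $O_k$. Proposition 5.3 gives a system $S_{k+1}$ whose joining lies in the interior of $O_k$ and has $\operatorname{def}<2^{-k}$, with
$$c_p(S_{k+1})\le c_p(S_k)+2^{-k}\qquad\text{for }p\le k.$$
By upper semicontinuity, this joining has a compact neighbourhood $O_{k+1}\subseteq O_k$ of diameter at most $2^{-k}$ on which $\operatorname{def}<2^{-k}$.

From each $S_k$ pick a scheme of depth at least $k$ whose joining lies in $O_k$ and whose $p$-cost is at most $c_p(S_k)+1$ for all $p\le k$. For each $p$, the numbers $c_p(S_k)$ are bounded in $k$. The chosen schemes therefore form a system. Its joining is the unique point of $\bigcap_kO_k$, and $\operatorname{def}$ vanishes there. This joining is a graph, and Lemma 6.1 applies. ∎

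*Proof of Theorem 1.2.* Now both actions are matchable. Run the same iteration, exchanging the roles of $X$ and $Y$ at every other step. The limit joining is a graph over $X$ and also over $Y$, so it is the graph of an isomorphism $\varphi$. By Lemma 6.1, both $\varphi$ and $\varphi^{-1}$ are tempered horocyclic maps. ∎

### 6.3. Limits of the isomorphism theorem

Theorem 1.2 gives all moments of $\log(2+|f|)$. The function $f$ itself cannot be integrable.

**Corollary 6.2.** *Let $\Gamma$ and $\Lambda$ be lattices in $\mathrm{PSL}_2(\mathbb R)$ that are not conjugate in $\mathrm{PGL}_2(\mathbb R)$. The actions of $G$ on $\mathrm{PSL}_2(\mathbb R)/\Gamma$ and $\mathrm{PSL}_2(\mathbb R)/\Lambda$ are $\mathrm L^p$ orbit equivalent for all $p<\infty$. However, no horocyclic isomorphism between them has $f(s,\cdot)\in\mathrm L^1$ for all $s$.*

*Proof.* The first assertion is a case of Theorem 1.2. For the second we use [Slu26, Thm. 3.1]: if two free ergodic flows share their orbits and one lies in the $\mathrm L^1$ full group of the other, then they are conjugate up to a linear change of time.

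If $f$ were integrable, this would apply to the two horocycle flows. The geodesic flow absorbs a positive factor of time, and conjugation by $\operatorname{diag}(1,-1)$ absorbs a sign. Ratner's theorem [Rat82], that lattices with isomorphic horocycle flows are conjugate, then gives a contradiction. ∎

Our construction gives no positive power of $|f|$, and we do not know what happens between these two levels of integrability.

**Question 6.3.** Can the isomorphism in Theorem 1.2 be chosen with $|f(s,\cdot)|^q$ integrable for some $q>0$? Can it be done for every $q<1$?

We have treated only one-dimensional unstable leaves, and a rate of mixing was essential in Section 4.

**Question 6.4.** Are any two mixing Anosov flows of equal entropy, in any dimensions, isomorphic for their measures of maximal entropy by a map that carries strong unstable leaves onto strong unstable leaves?
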